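\documentclass[leqno]{amsart}
\usepackage{amsfonts,amsmath,amssymb,mathrsfs}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\newtheorem*{notn}{Notation}
\numberwithin{equation}{section}
\def\P{{\mathbb P}}
\def\E{{\mathbb E}}
\def\R{{\mathbb R}}
\def\SG{{\mathscr T}}
\def\GN{{\mathscr A}}
\def\RS{{\mathscr R}}
\def\LL{{\mathscr L}}
\def\BS{{\mathfrak B}}
\def\Dom{{\mathbb D}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\erfc}{erfc}

\begin{document}
\title[The converse to the Brownian-time PDE connection]{Brownian-Time Processes: The Converse to the PDE Connection and Sharp Uniqueness Tests}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Allouba and Zheng showed that a Markov process, run at the modulus of an independent Brownian motion, solves a PDE involving the square of its generator. We prove the converse for all conservative reversible processes: the Brownian-time laws are the only probability kernels that solve this PDE. No growth condition is needed, and the statement is false without reversibility. We then fix the initial function and give a necessary and sufficient condition for uniqueness, valid for every Markov process. For diffusions we obtain a sharp integral test in terms of volume and drift. In particular, for Brownian motion with a nondecreasing outward radial drift $h$, bounded solutions are unique if and only if $\int^\infty(1+h(r))^{-3}dr=\infty$.
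\end{abstract}
\maketitle

\setcounter{section}{-1}
\section{Introduction}

Let $X^x$ be a right-continuous, time-homogeneous Markov process on a Polish space $E$, started at $x$, with infinite lifetime and Borel semigroup $\SG_s$. Let $B$ be an independent real Brownian motion with $B(0)=0$. The Brownian-time process (BTP) of Allouba and Zheng \cite{AZ} is $X^x(|B(t)|)$. We write $P_t(x,\cdot)$ for its law at time $t$, so that
\begin{equation}\label{u}
u(t)=P_tf=2\int_0^\infty p_t(s)\SG_sf\,ds,\qquad p_t(s)=\frac{e^{-s^2/2t}}{\sqrt{2\pi t}}.
\end{equation}
The excursion-based processes of \cite{AZ}, which include iterated Brownian motion, have the same laws $P_t$. Everything below therefore applies to them too.

Let $\BS$ be the Banach space of bounded Borel functions $g$ with $\|\SG_sg-g\|_\infty\to0$ as $s\downarrow0$, and let $\GN$ be the generator of $\SG_s$ on $\BS$. The main theorem of \cite{AZ} states that, for continuous processes in $\R^d$ and sufficiently regular $f\in\Dom(\GN)$, the function $u$ solves
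\begin{equation}\label{PDE}
\begin{cases}
\dfrac{\partial}{\partial t}v(t,x)=\dfrac{\GN f(x)}{\sqrt{2\pi t}}+\dfrac12\GN^2v(t,x);&t>0,\ x\in E,\\[4pt]
v(0,x)=f(x);&x\in E.
\end{cases}
\end{equation}
By a \emph{solution} on $[0,T]$ or $[0,\infty)$ we mean a continuous $\BS$-valued function that satisfies \eqref{PDE}, being $C^1$ and taking values in $\Dom(\GN^2)$ for $t>0$. A \emph{null solution} is a solution with $f=0$.

This paper asks whether \eqref{PDE} determines the laws $P_t$. The equation has no maximum principle, and for a diffusion it is \emph{backward} parabolic. Uniqueness is not discussed in \cite{AZ}. Baeumer, Meerschaert and Nane \cite{BMN} stated the connection for all $f\in\Dom(\GN)$ and linked it to the fractional Cauchy problem of order $1/2$; see \cite{KL,LCL} for operator-theoretic versions. They proved uniqueness for \eqref{PDE} in $L^1(\R^d)$ when $X$ is a L\'evy process, and conjectured that it extends to a subclass of the Markov processes with pseudo-differential generators. Bounded domains were treated by eigenfunction expansions in \cite{MNV}. For Brownian motion on a complete manifold with Ricci curvature bounded below, uniqueness of bounded solutions follows from Zeng's time analyticity theorem \cite{Z}.

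In Section 1 we turn the theorem of \cite{AZ} into a characterization. We call $X$ \emph{reversible} with respect to a $\sigma$-finite measure $m$ if $m(dx)\SG_s(x,dy)$ is symmetric for every $s$. A set $\mathcal D\subset\Dom(\GN)$ is \emph{separating} if no nonzero finite signed measure annihilates it. Examples are $\Dom(\GN)$ itself and, for diffusions with smooth coefficients, $C_c^\infty$.

\begin{thm}\label{law}
{\rm(a)} Let $X$ be reversible with respect to $m$, and let $\mathcal D$ be separating. Let $Q_t(x,dy)$, $t\ge0$, be probability kernels, Borel in $(t,x)$, such that $Q_tf$ solves \eqref{PDE} on $[0,\infty)$ for each $f\in\mathcal D$. Then, for $m$-almost every $x$,
\[
Q_t(x,dy)=\P\big[X^x(|B(t)|)\in dy\big]\quad\text{for all }t\ge0.
\]
If $X$ has transition densities with respect to $m$, this holds for every $x$. In that case a family of probability kernels solves \eqref{PDE} if and only if it is the family of Brownian-time laws.

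{\rm(b)} There is a continuous Markov process on a subset of $\R^2$, and there are probability kernels $Q_t$, such that $Q_tf$ solves \eqref{PDE} for every $f\in\Dom(\GN)$, while $Q_t(x,\cdot)\neq P_t(x,\cdot)$ for all $t>0$ and all but two points $x$.
\end{thm}

\begin{rem}
Part (a) covers all nonexplosive regular diffusions on the line, all nonexplosive diffusions with smooth gradient drift, Brownian motion on every stochastically complete manifold, and conservative symmetric jump processes. The process in (b), which is constructed in the Appendix, is a degenerate diffusion. We do not decide whether an elliptic example exists.
\end{rem}

Theorem \ref{law} uses many initial functions at once. In Section 2 we fix $f$ and identify exactly the processes for which uniqueness holds, which answers the question raised in \cite{BMN}. Put
\[
\Sigma=\{z\in\mathbb C\setminus\{0\}:|\arg z|<\pi/4\}.
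\]
In the next result $\SG_s$ may be any bounded strongly continuous semigroup on any complex Banach space $\BS$.

\begin{thm}\label{orbit}
The following are equivalent.
\begin{enumerate}
\item[(i)] For some $T\in(0,\infty)$ and some $f\in\Dom(\GN)$, \eqref{PDE} has a solution on $[0,T]$ other than $u$.
\item[(ii)] This is so for every $T\in(0,\infty)$ and every $f\in\Dom(\GN)$.
\item[(iii)] There is $g\neq0$ such that $s\mapsto\SG_sg$ extends to a bounded holomorphic function on $\Sigma$ and, for some $C,c>0$, $\|\SG_sg\|\le Ce^{-cs^2}$ for all real $s>0$.
\end{enumerate}
\end{thm}

\begin{rem}
For a L\'evy semigroup on $L^1(\R^d)$ with exponent $\psi$, the Fourier transform of $\SG_sg$ is $e^{s\psi}\hat g$. This excludes (iii) and recovers the uniqueness theorem of \cite{BMN}.
\end{rem}

In Section 3 we give an explicit test for diffusions, reversible or not. Let $M$ be a complete connected Riemannian manifold, $m$ a measure with smooth positive density $\rho$, and $b$ a smooth vector field. Let $X$ be the diffusion, assumed nonexplosive, associated with
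\[
\LL=\frac1{2\rho}\operatorname{div}(\rho\nabla)+b\cdot\nabla.
\]
With $M_r$ the ball of radius $r$ about a fixed point, set
\[
\beta(r)=\sup_{M_r}|b|,\qquad N(r)=r+r\beta(r)+\log^+m(M_r).
\]
A \emph{weak solution} is a function $v\in C([0,T]\times M)$ with $v(0)=f$ that satisfies \eqref{PDE}, with $\LL$ in place of $\GN$, as a distribution on $(0,T)\times M$. No bound on its derivatives is required. Every solution is a bounded weak solution, because here $\BS\subset C_b(M)$ and $\GN$ acts as $\LL$ in the sense of distributions.

\begin{thm}\label{test}
If
\begin{equation}\label{int}
\int_1^\infty\frac{r^3}{N(r)^3}\,dr=\infty,
\end{equation}
then, for every $f\in\Dom(\GN)$ and $T>0$, $u$ is the only bounded weak solution of \eqref{PDE} on $[0,T]$.
\end{thm}

The last result shows that no weaker growth condition on $N$ suffices.

\begin{thm}\label{sharp}
{\rm(a)} Let $d\ge1$, and let $X$ be a nonexplosive diffusion in $\R^d$ with
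\[
\LL=\frac12\Delta+h(|x|)\frac{x}{|x|}\cdot\nabla,
\]
where the drift is smooth and $h\ge0$ is nondecreasing. Then $u$ is the only bounded solution of \eqref{PDE} if and only if
\begin{equation}\label{hint}
\int_1^\infty\frac{dr}{(1+h(r))^3}=\infty.
\end{equation}
This holds on every time interval, for solutions and for weak solutions. If the integral is finite, there is an infinite-dimensional space of smooth null solutions $w$ for which every $\partial_t^j\LL^kw$ is bounded on $[0,\infty)\times\R^d$.

{\rm(b)} Let $N_0>0$ be nondecreasing with $\int_1^\infty r^3N_0(r)^{-3}dr<\infty$. Then there is a nonexplosive diffusion, with $N(r)\le N_0(r)$ for large $r$, for which bounded solutions are not unique. It can be taken on any $\R^d$ with $\rho=1$, or to be Brownian motion on a complete surface.
\end{thm}

\begin{rem}
For $h(r)\sim r^\alpha$, $0\le\alpha\le1$, uniqueness thus holds exactly when $\alpha\le1/3$. It fails for the Ornstein--Uhlenbeck operator $\frac12\Delta+x\cdot\nabla$. These processes are reversible, so Theorem \ref{law} singles out the BTP even in cases where each initial function has infinitely many bounded solutions.
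\end{rem}

\begin{rem}
Integral tests of this kind go back to T\"acklind \cite{T} and, on manifolds, to Grigor'yan \cite{G}. An integral of the form \eqref{int} appears in He's uniqueness class \cite{He} for the \emph{forward} equation $v_t=-\Delta^2v$, together with a Ricci curvature condition. Theorem \ref{test} concerns the opposite direction of time, allows a drift, and assumes nothing about curvature.
\end{rem}

\begin{notn}
We write $\langle g,g'\rangle=\int gg'\,dm$, $g^-=\max(-g,0)$, and $\RS_\lambda=\int_0^\infty e^{-\lambda s}\SG_s\,ds$. Positive constants $C,c$ may change from line to line.
\end{notn}

\section{Proof of Theorem \ref{law}}

For completeness we first check the known fact that $u$ is a solution for every $f\in\Dom(\GN)$. If $g\in\BS$ and $\chi$ is a Schwartz function, a difference quotient shows that
\[
\GN\int_0^\infty\chi(s)\SG_sg\,ds=-\chi(0)g-\int_0^\infty\chi'(s)\SG_sg\,ds.
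\]
Apply this twice to \eqref{u}. Since $p_t'(0)=0$ and $p_t''=2\partial_tp_t$, we get $u(t)\in\Dom(\GN^2)$ and $\GN^2u(t)=-2p_t(0)\GN f+2u'(t)$. Strong continuity gives $u(t)\to f$ as $t\downarrow0$.

Note also that $\Dom(\GN)$ is separating. Indeed, for $g\in C_b(E)$ the functions $\lambda^2\RS_\lambda^2g\in\Dom(\GN)$ converge boundedly and pointwise to $g$ as $\lambda\to\infty$.

We use the following case of the two-constants theorem here and in Section 3.

\begin{lem}\label{two}
For each $\varepsilon\in(0,1)$ there is $\eta\in(0,1)$ with the following property. If $F$ is holomorphic in the unit disc, $|F|\le a_1$ there, and $|F|\le a_0$ on one radius, then $|F(z)|\le a_0^{1-\varepsilon}a_1^\varepsilon$ for $|z|\le\eta$.
\end{lem}

\begin{proof}
We may assume $a_0\le a_1$. The function $\log|F|$ is subharmonic, and the harmonic measure of the slit in the slit disc tends to $1$ at the origin.
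\end{proof}

\begin{proof}[Proof of Theorem \ref{law}(a)]
The Laplace transform of $Q_t-P_t$ gives a continuum of bounded eigenfunctions. We show that positivity and conservation of mass force them into $L^2(m)$.

\smallskip
\emph{Step 1: eigenfunctions.} For $\lambda\in\Sigma$ and Borel $\Gamma\subset E$ put
\[
W_\lambda(x,\Gamma)=\int_0^\infty e^{-\lambda^2t/2}\big[Q_t(x,\Gamma)-P_t(x,\Gamma)\big]dt.
\]
This is holomorphic in $\lambda$, and bounded on compact subsets of $\Sigma$ uniformly in $x$ and $\Gamma$.

Let $\lambda>0$ and $f\in\mathcal D$. Then $w(t)=Q_tf-P_tf$ is a bounded null solution. Applying $\RS_\lambda^2$ to its equation and integrating gives
\[
\RS_\lambda^2w(t)=\frac12(\lambda\RS_\lambda-I)^2\int_0^tw(r)\,dr.
\]
Taking Laplace transforms at $\lambda^2/2$, we find $\lambda^2\RS_\lambda^2W_\lambda f=(\lambda\RS_\lambda-I)^2W_\lambda f$, that is, $W_\lambda f=2\lambda\RS_\lambda W_\lambda f$. Hence $\GN W_\lambda f=-\lambda W_\lambda f$. Write $\SG=\SG_1$. Since $\mathcal D$ is separating, we obtain the identity of kernels
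\begin{equation}\label{eig}
\SG W_\lambda=e^{-\lambda}W_\lambda,\qquad\lambda>0.
\end{equation}
Both $Q_t$ and $P_t$ are probability kernels, and $m$ is invariant for $P_t$. Therefore
\begin{equation}\label{mass}
W_\lambda(x,E)=0,\qquad\int W_\lambda(x,\Gamma)^-\,m(dx)\le\frac{2m(\Gamma)}{\lambda^2},\qquad\lambda>0.
\end{equation}

\smallskip
\emph{Step 2: a supersolution.} Fix $\Gamma$ with $m(\Gamma)<\infty$, and set
\[
e_\lambda=W_\lambda(\cdot,\Gamma),\qquad H=\int_2^3|e_\lambda|\,d\lambda,\qquad J=2\int_2^3\SG(e_\lambda^-)\,d\lambda.
\]
The function $H$ is bounded. From $|e_\lambda|=e_\lambda+2e_\lambda^-$, \eqref{eig} and \eqref{mass} we get
\begin{equation}\label{super}
\SG H\le e^{-2}H+J,\qquad J\in L^1(m).
\end{equation}

The closed disc $|\lambda-2|\le1$ lies in $\Sigma$, so $e_\lambda(x)$ and $\partial_\lambda^2e_\lambda(x)$ are bounded on it, uniformly in $x$. Let $\lambda\in[2,3]$ and $0<\ell\le1/4$, and choose the sign so that $\lambda\pm2\ell\in[2,3]$. Averaging $e_\lambda=2e_{\lambda\pm s}-e_{\lambda\pm2s}+O(s^2)$ over $0<s<\ell$ gives $|e_\lambda|\le3H/\ell+C\ell^2$. Optimizing in $\ell$ yields $|e_\lambda|\le CH^{2/3}$ on $[2,3]$. Lemma \ref{two} with $\varepsilon=1/4$ now gives
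\begin{equation}\label{square}
|e_\lambda(x)|^2\le CH(x),\qquad x\in E,\quad 2-\eta<\lambda<2.
\end{equation}

\smallskip
\emph{Step 3: splitting the state space.} Fix $\lambda\in(2-\eta,2)$, put $\theta=e^{-\lambda}$, and choose $\gamma<1$ with $\gamma\theta>e^{-2}$. Let
\[
\Omega=\{\SG H<\gamma\theta H\},\qquad Z=E\setminus\Omega.
\]
On $Z$, \eqref{super} gives $(\gamma\theta-e^{-2})H\le J$, so $1_ZH\in L^1(m)$. By \eqref{super} and \eqref{square},
\begin{equation}\label{Z}
1_Z\SG H\in L^1(m),\qquad1_Ze_\lambda\in L^2(m).
\end{equation}
Define the symmetric, positivity preserving operator $Kg=\theta^{-1}1_\Omega\SG(1_\Omega g)$. We have $H>0$ on $\Omega$ and $KH\le\gamma H$. By Schur's test, $K$ has norm at most $\gamma$ on $L^2(m)$. Thus $G=\sum_{n\ge0}K^n$ is bounded and self-adjoint there.

\smallskip
\emph{Step 4: $e_\lambda$ is square integrable.} Let $D\subset\Omega$ have finite measure, and put $\nu=H1_D$. Then $K^n\nu\in L^1(m)$ and $0\le K^n\nu\le\gamma^nH1_\Omega$. Hence $G\nu\le H/(1-\gamma)$, and \eqref{Z} shows that
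\[
\zeta=\nu-\theta^{-1}1_Z\SG G\nu\in L^1(m).
\]
Let $g$ be any bounded real function with $\SG g=\theta g$. Then $1_\Omega g=Kg+\theta^{-1}1_\Omega\SG(1_Zg)$, so by symmetry
\[
\langle K^n\nu,g\rangle=\langle K^{n+1}\nu,g\rangle+\theta^{-1}\langle1_Z\SG K^n\nu,g\rangle.
\]
Summing over $n$ gives $\langle\zeta,g\rangle=\lim_n\langle K^n\nu,g\rangle$. If $g^-\in L^1(m)$, then
\[
\langle K^n\nu,g\rangle\ge-\gamma^n\|H\|_\infty\|g^-\|_{L^1(m)},
\]
and so $\langle\zeta,g\rangle\ge0$.

Because $\zeta\in L^1(m)$, the set function $\Gamma'\mapsto\langle\zeta,W_\lambda(\cdot,\Gamma')\rangle$ is a finite signed measure. By \eqref{eig}, \eqref{mass} and the preceding paragraph, it is nonnegative on sets of finite $m$-measure, and hence on all Borel sets. Its total mass is zero by \eqref{mass}, so it vanishes. In particular $\langle\zeta,e_\lambda\rangle=0$, which reads
\[
\langle H1_D,e_\lambda\rangle=\big\langle H1_D,\theta^{-1}G\SG(1_Ze_\lambda)\big\rangle.
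\]
Since $D$ is arbitrary, $e_\lambda=\theta^{-1}G\SG(1_Ze_\lambda)$ almost everywhere on $\Omega$. Together with \eqref{Z}, this proves $e_\lambda\in L^2(m)$.

\smallskip
\emph{Step 5: conclusion.} By \eqref{eig} and the self-adjointness of $\SG$, the functions $e_\lambda$, $2-\eta<\lambda<2$, are mutually orthogonal in the separable space $L^2(m)$. So all but countably many of them vanish almost everywhere. Choose a sequence of distinct such values of $\lambda$. The identity theorem then shows that, for almost every $x$, $W_\lambda(x,\Gamma)=0$ for all $\lambda\in\Sigma$.

Let $\Gamma$ run through a countable family of sets of finite $m$-measure that determines finite signed measures. We find that, for $x$ outside one $m$-null set, $W_\lambda(x,\cdot)=0$ for all $\lambda>0$. If $X$ has transition densities, \eqref{eig} extends this to every $x$. For such $x$ and for $f\in\mathcal D$, the continuous function $t\mapsto Q_tf(x)-P_tf(x)$ has zero Laplace transform, so it is zero. Since $\mathcal D$ is separating, $Q_t(x,\cdot)=P_t(x,\cdot)$ for all $t$.
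\end{proof}

\section{Uniqueness for a Single Initial Function}

Equation \eqref{PDE} has a second solution on $[0,T]$ exactly when it has a nonzero null solution there. The semigroup turns null solutions into solutions of the heat equation on a half-line, and a transform of Appell type leads back.

\begin{proof}[Proof of Theorem \ref{orbit}]
Clearly (ii) implies (i).

Assume (i). Let $w\not\equiv0$ be a null solution on $[0,T]$, and put $w_1(t)=\int_0^tw(r)\,dr$. The operator $\GN^2$ is closed, so $\frac12\GN^2w_1=w=w_1'$. For $\ell\in\BS^*$, the function $y(t,s)=\ell(\SG_sw_1(t))$ is therefore a bounded classical solution of $y_t=\frac12y_{ss}$ on $[0,T]\times[0,\infty)$. It satisfies $y(0,s)=0$ and $y(t,0)=\ell(w_1(t))$. Bounded solutions of this problem are unique, and Duhamel's formula gives
\[
\SG_sw_1(t)=\int_0^t\erfc\Big(\frac{s}{\sqrt{2(t-r)}}\Big)w(r)\,dr.
\]
For $\re z\ge0$ we have $|\erfc z|=\frac2{\sqrt\pi}\big|\int_0^\infty e^{-(z+a)^2}da\big|\le e^{-\re z^2}$. So the right side is holomorphic in $s\in\Sigma$, with norm at most $C\exp(-\re s^2/2t)$. Choosing $t$ with $w_1(t)\neq0$ proves (iii).

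Assume (iii), and let $F$ be the holomorphic extension of the orbit. The identity $F=\RS_1(F-F')$ holds on $(0,\infty)$, hence on $\Sigma$. Differentiating it shows that $\GN F^{(j)}=F^{(j+1)}$ for all $j\ge0$.

The function $e^{cz}F(\sqrt z)$ is of exponential type in $\re z>0$. It is bounded on the positive axis and in the strip $0<\re z\le1$. By the Phragm\'en--Lindel\"of theorem in each quadrant it is bounded, so $\|F(s)\|\le Ce^{-c\re s^2}$ on $\Sigma$. If $s\in\overline\Sigma$ and $|z-2|\le1/2$, then $s+z\in\Sigma$ and $\re(s+z)^2\ge\re s^2+|s|$. Cauchy's estimates give
\begin{equation}\label{Fj}
\|F^{(j)}(s+2)\|\le C_je^{-c\re s^2-c|s|},\qquad s\in\overline\Sigma.
\end{equation}

For real $a$ define
\[
I(a)=\int_{\partial\Sigma}e^{as^2}F(s+2)\,ds.
\]
By \eqref{Fj} and Cauchy's theorem, $I(a)=0$ for $a\le c$. The substitution $s^2=iy$ shows that $I$ is the Fourier transform of a nonzero integrable function. So $I(a)\neq0$ for some $a>c$.

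Put $v(t)=t^{-1/2}I(1/2t)$ for $t>0$. The kernel $k(t,s)=t^{-1/2}e^{s^2/2t}$ satisfies $k_t=-\frac12k_{ss}$. Two integrations by parts along $\partial\Sigma$, justified by \eqref{Fj}, give $v'=-\frac12\GN^2v$. Moreover, $t_1=\sup\{t:v(t)\neq0\}$ is positive and finite. Given $T$, choose $t_2>\max(0,t_1-T)$ with $v(t_2)\neq0$. Then $w(t)=v(t_2+T-t)$ is a null solution on $[0,T]$ with $w(T)\neq0$. This proves (ii).
\end{proof}

\section{The Volume and Drift Test}

We begin with two local estimates. They use only Lipschitz cutoffs, which is why curvature plays no role. Write $\|\cdot\|_r$ for the norm of $L^2(M_r,m)$.

\begin{lem}\label{cac}
There is an absolute constant $C_0\ge1$ with the following property. If $r,\delta>0$, $U\in H^2_{\rm loc}(M)$, $|\im z|\ge|z|/3$ and $|z|\ge C_0(\delta^{-2}+\beta(r+\delta)^2)$, then
\[
\|U\|_r\le\tfrac18\|U\|_{r+\delta}+C_0|z|^{-1}\|(\LL-z)U\|_{r+\delta}.
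\]
\end{lem}

\begin{proof}
Let $0\le\chi\le1$ be Lipschitz, equal to $1$ on $M_r$ and to $0$ off $M_{r+\delta}$, with $|\nabla\chi|\le1/\delta$. Its support is compact by completeness. Put $Y=(\LL-z)U$, $a=\|\chi\nabla U\|_{r+\delta}$ and $n=\|\chi U\|_{r+\delta}$. Multiplying $Y$ by $\chi^2\overline U$ and integrating by parts gives
\[
\big|\tfrac12a^2+zn^2\big|\le a\big(\delta^{-1}+\beta(r+\delta)\big)\|U\|_{r+\delta}+n\|Y\|_{r+\delta}.
\]
The left side is at least $|z|n^2/3$, and hence also at least $a^2/8$. By Young's inequality,
\[
|z|n^2\le C\big(\delta^{-2}+\beta(r+\delta)^2\big)\|U\|_{r+\delta}^2+C|z|^{-1}\|Y\|_{r+\delta}^2,
\]
with $C$ absolute. The lemma follows.
\end{proof}

\begin{lem}\label{decay}
There are absolute constants $C_1,C,c>0$ with the following property. If $R\ge1$, $W\in H^4_{\rm loc}(M)$, $|\im\lambda|\ge|\lambda|/3$ and $|\lambda|\ge C_1(1+\beta(R))^2$, then
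\[
\|W\|_{R/4}\le Ce^{-cR|\lambda|^{1/2}}\|W\|_R+C\|(\LL^2-\lambda^2)W\|_R.
\]
\end{lem}

\begin{proof}
Take $C_1=16C_0$ and put $Y=(\LL^2-\lambda^2)W$. For $j\ge0$ let $r_j=(1-2^{-j-1})R$ and $z_j=i4^j|\lambda|$. The function $U=(\LL+z_j)W$ satisfies $(\LL-z_j)U=Y+(\lambda^2-z_j^2)W$. Lemma \ref{cac} gives
\[
\|\LL W\|_{r_j}\le\tfrac18\|\LL W\|_{r_{j+1}}+C4^j|\lambda|\,\|W\|_R+C\|Y\|_R.
\]
Since $\|\LL W\|_R<\infty$, we may iterate this. For $U_\pm=(\LL\pm\lambda)W$ we obtain
\[
\|U_\pm\|_{R/2}\le C|\lambda|\,\|W\|_R+C\|Y\|_R.
\]
Next, $(\LL\mp\lambda)U_\pm=Y$. Take $\delta=(2C_0/|\lambda|)^{1/2}$ and $n=\lfloor R/4\delta\rfloor$. Applying Lemma \ref{cac} $n$ times with $z=\pm\lambda$ gives
\[
\|U_\pm\|_{R/4}\le8^{-n}\|U_\pm\|_{R/2}+C\|Y\|_R.
\]
The identity $2\lambda W=U_+-U_-$ completes the proof.
\end{proof}

We now prove uniqueness. We approximate a null solution by entire functions of time, in the spirit of Beurling's quasianalyticity theorem, and then pass through a chain of time steps as in \cite{G}.

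\begin{proof}[Proof of Theorem \ref{test}]
Let $w$ be a weak null solution on $[0,T]$ with $|w|\le1$. It suffices to show that $w=0$ on $[0,T/4]$, since the argument can then be repeated on the remaining interval.

For $\re\mu\ge0$ put $W(\mu)=\int_0^Te^{-\mu t}w(t)\,dt$. Then
\[
(\LL^2-2\mu)W(\mu)=2e^{-\mu T}w(T)
\]
in the sense of distributions, so $W(\mu)\in H^4_{\rm loc}$ by elliptic regularity. Fix $\varphi\in C_c^\infty(M)$. The function $\Psi(\mu)=\langle W(\mu),\varphi\rangle$ is holomorphic and bounded in $\re\mu\ge0$. We have $\|w(t)\|_R\le e^{N(R)}$ and $1+\beta(R)\le N(R)/R$. So for large $R$, Lemma \ref{decay} with $\lambda=\sqrt{2\mu}$ gives
\begin{equation}\label{Psi}
|\Psi(\mu)|\le Ce^{N(R)}\big(e^{-cR|\mu|^{1/4}}+e^{-T\re\mu}\big)
\end{equation}
whenever $0\le\re\mu\le|\im\mu|$ and $|\mu|\ge C_1^2(N(R)/R)^4$. From here on $C$ may depend on $T$ and $\varphi$.

\smallskip
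\emph{Choice of scales.} For large $j$ put $n_j=4^j$ and $\varrho_j=\frac12\sup\{r:N(r)\le n_j\}$. Then $\varrho_j\uparrow\infty$, and $N>n_j/4$ on $(2\varrho_{j-1},2\varrho_j]$. So \eqref{int} implies $\sum_j\varrho_j^4/n_j^3=\infty$. Define
\[
\tau_j=\min(\varrho_j^4/n_j^3,\,T/4),\qquad R_j=(\tau_jn_j^3)^{1/4},\qquad\omega_j=\kappa n_j/\tau_j=\kappa(n_j/R_j)^4,
\]
where $\kappa\ge C_1^2$ is fixed so large that $c\kappa^{1/4}\ge4$. Then
\[
\sum_j\tau_j=\infty,\qquad R_j\to\infty,\qquad N(R_j)\le n_j,\qquad4n_j/T\le\omega_j.
\]
By \eqref{Psi} with $R=R_j$,
\begin{equation}\label{lines}
|\Psi(\mu)|\le Ce^{-3n_j}\quad\text{if }\re\mu=4n_j/T\text{ and }|\im\mu|\ge\omega_j.
\end{equation}

\smallskip
\emph{Entire approximation.} Let
\[
\psi(t)=\frac1{2\pi i}\int_{i\R}\frac{e^{\mu t}\Psi(\mu)}{(1+\mu)^2}\,d\mu.
\]
This function vanishes for $t\le0$, and for $0\le t\le T$ it equals $\int_0^t(t-r)e^{r-t}\langle w(r),\varphi\rangle dr$. Deform the contour into the segment $[-i\omega_j,i\omega_j]$, the two half-lines in \eqref{lines}, and the two horizontal segments joining them. Let $\psi_j$ be the contribution of the three segments. It is entire, and
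\begin{align}
|\psi(t)-\psi_j(t)|&\le Ce^{-n_j},&&t\in(-\infty,T/2],\label{ap1}\\
|\psi_j(t)|&\le Ce^{(\kappa+2)n_j},&&\re t\le T/2,\quad|\im t|\le\tau_j.\label{ap2}
\end{align}

\smallskip
\emph{Propagation.} Let $\eta$ be given by Lemma \ref{two} for $\varepsilon=1/(2\kappa+6)$. Suppose that $0\le t\le T/4$ and $|\psi|\le e^{-n_j}$ on $(-\infty,t]$. By \eqref{ap1}, $|\psi_j|\le Ce^{-n_j}$ on $[t-\tau_j,t]$. Apply Lemma \ref{two} to $\psi_j$ in the disc of radius $\tau_j$ about $t$, using \eqref{ap2}. This gives $|\psi_j|\le Ce^{-n_j/2}$ on $[t,t+\eta\tau_j]$. By \eqref{ap1} again, for all $j$ beyond a threshold independent of $t$,
\[
|\psi|\le e^{-n_j/4}=e^{-n_{j-1}}\quad\text{on }(-\infty,t+\eta\tau_j].
\]
Fix a large $j$, and choose $j'$ with $\eta(\tau_{j+1}+\dots+\tau_{j'})>T/4$. Start at $t=0$ with the index $j'$, and lower the index by one at each step until $T/4$ is passed. We obtain $|\psi|\le e^{-n_j}$ on $[0,T/4]$. Letting $j\to\infty$ gives $\psi=0$ there. Hence $\langle w(t),\varphi\rangle=(\partial_t+1)^2\psi(t)=0$ on $[0,T/4]$, for every $\varphi$.
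\end{proof}

For the converse we build null solutions from a holomorphic family of eigenfunctions, a device due to Hille \cite[\S23.7]{HP}. We bound these eigenfunctions by the product formula familiar from diffusion hitting times \cite{K}. The quantity $V(r)$ below is the variance of the exit time of $X^0$ from the ball of radius $r$.

\begin{proof}[Proof of Theorem \ref{sharp}]
(a) With $\rho=1$ we have $N(r)\le Cr(1+h(r))$ for $r\ge1$. So \eqref{hint} implies uniqueness, by Theorem \ref{test}.

Suppose that the integral is finite, and fix $r_0>0$ with $h(r_0)>0$. On radial functions,
\[
\LL g=\frac{(\sigma g')'}{2\sigma},\qquad\sigma(r)=r^{d-1}\exp\Big(2\int_0^rh\Big).
\]
Define $\phi_0=1$ and
\[
\phi_{n+1}(r)=2\int_0^r\frac1{\sigma(y)}\int_0^y\sigma(z)\phi_n(z)\,dz\,dy,\qquad\phi(\lambda,r)=\sum_{n\ge0}(-\lambda)^n\phi_n(r).
\]
As $\sigma$ is nondecreasing, $0\le\phi_n(r)\le2^nr^{2n}/(2n)!$. Thus $\phi(\cdot,r)$ is entire of order at most $1/2$, and $x\mapsto\phi(\lambda,|x|)$ solves $\LL\phi=-\lambda\phi$ on $\R^d$.

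By Sturm--Liouville theory, for $r>0$ the zeros of $\phi(\cdot,r)$ are simple. They are the radial Dirichlet eigenvalues $0<\lambda_1(r)<\lambda_2(r)<\cdots$ of $-\LL$ in the ball of radius $r$, and each is nonincreasing in $r$. Hadamard's theorem and a comparison of coefficients give
\begin{equation}\label{prod}
\phi(\lambda,r)=\prod_k\Big(1-\frac\lambda{\lambda_k(r)}\Big),\qquad V(r):=\sum_k\frac1{\lambda_k(r)^2}=\phi_1(r)^2-2\phi_2(r).
\end{equation}

We claim that $V$ is bounded. Let $q=\phi_1'\ge0$. Since $\LL\phi_1=1$ and $\LL\phi_2=\phi_1$, we have $\LL V=q^2$, and so $V'(r)=2\sigma(r)^{-1}\int_0^r\sigma q^2$. For $r\ge z\ge r_0$ we have $\sigma(r)\ge\sigma(z)e^{2h(z)(r-z)}$. Fubini's theorem then gives
\[
\sup_rV(r)\le C+\int_{r_0}^\infty\frac{q^2}h.
\]
The equation $\LL\phi_1=1$ also gives $q'\le2-2hq$. Using $h'\ge0$ and Young's inequality $3q^2/h\le2q^3+h^{-3}$, we get, for $r\ge r_0$,
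\[
\Big(\frac{q^3}{3h}\Big)'\le\frac{2q^2}h-2q^3\le\frac1{h^3}-\frac{q^2}h.
\]
Integration shows that $\int_{r_0}^\infty q^2/h<\infty$, which proves the claim. By monotone convergence, the limits $\Lambda_k=\lim_{r\to\infty}\lambda_k(r)$ are positive and $\sum_k\Lambda_k^{-2}<\infty$.

Let $\lambda\in\overline\Sigma$ and $y=|\lambda|/\lambda_k(r)$. Since $\re\lambda\ge|\lambda|/\sqrt2$ and $\re\lambda^2\ge0$,
\[
\Big|1-\frac\lambda{\lambda_k(r)}\Big|^2\le1-\sqrt2\,y+y^2\le1+y^4\le\Big|1+\frac{\lambda^2}{\Lambda_k^2}\Big|^2.
\]
By \eqref{prod}, the function
\[
\Phi(\mu,x)=\phi\big(\sqrt{2\mu},|x|\big)\prod_k\big(1+2\mu/\Lambda_k^2\big)^{-1}
\]
therefore satisfies $|\Phi|\le1$ for $\re\mu\ge0$ and $x\in\R^d$. It is continuous there, and holomorphic in $\re\mu>0$.

For real $\chi\in C_c^\infty(0,\infty)$, with Laplace transform $\tilde\chi$, define the real function
\[
w(t,x)=\frac1{2\pi i}\int_{i\R}e^{\mu t}\,\Phi(\mu,x)\,\tilde\chi(\mu)\,d\mu.
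\]
The transform $\tilde\chi$ decays faster than any power in $\re\mu\ge0$. Closing the contour on the right shows that $w=0$ for $t\le0$. The operator $\partial_t^j\LL^k$ multiplies the integrand by $\mu^j(-\sqrt{2\mu})^k$. Hence every $\partial_t^j\LL^kw$ is bounded, $w$ is smooth by elliptic regularity, and $w_t=\frac12\LL^2w$. It\^o's formula and nonexplosion give $w(t)\in\Dom(\GN^2)$ and $\GN^2w=\LL^2w$. So $w$ is a null solution.

The map $\chi\mapsto w$ is injective, because $\Phi(\mu,0)\neq0$. If $\chi\neq0$, translate $w$ in time so that its support starts at $0$. The result is a null solution that is nonzero on every $[0,T]$. This proves (a).

\smallskip
(b) Let $k(r)=\inf_{s\ge r}N_0(s)/s$, which is nondecreasing. Monotonicity of $N_0$ gives $s^3N_0(s)^{-3}\le4\int_{s/2}^sy^2N_0(y)^{-3}dy$. Hence
\[
k(r)^{-3}\le4\int_{r/2}^\infty y^2N_0(y)^{-3}dy.
\]
By Fubini's theorem $\int^\infty k^{-3}<\infty$, and in particular $k(r)\to\infty$. Smoothing a translate of $\frac14\min(k(r),r)$, we obtain a smooth nondecreasing $h\ge0$ that vanishes near $0$, satisfies $h(r)\le\frac14\min(k(r),r)$ for large $r$, and has $\int^\infty h^{-3}<\infty$. The corresponding diffusion in $\R^d$ does not explode, and part (a) applies to it. For large $r$,
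\[
N(r)\le r+rh(r)+C\log r\le N_0(r).
\]

Finally, take $d=2$ and give the plane the complete metric $dr^2+\sigma(r)^2d\vartheta^2$. Its Brownian motion has the same radial generator as the diffusion just constructed. So it does not explode, and it has the same radial null solutions. Its balls have area at most $\pi r^2e^{2rh(r)}$, so again $N(r)\le N_0(r)$ for large $r$.
\end{proof}

\section*{Appendix}

We construct the example announced in Theorem \ref{law}(b). It has two absorbing states, and a null solution moves mass from one to the other.

\begin{proof}[Proof of Theorem \ref{law}(b)]
Let $E\subset\R^2$ consist of the points $x=(\xi\cos y,y)$ with $\xi\ge1$ and $|y|<\pi/2$, together with the two absorbing points $a_\pm=(0,\pm\pi/2)$. Let $B'$ be another standard Brownian motion. Let $Y_s=y+\sqrt2\,B'(\log(1+s/\xi))$, stopped on reaching $\pm\pi/2$, and set
\[
X^x(s)=\big((\xi+s)\cos Y_s,\,Y_s\big).
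\]
This is a continuous time-homogeneous Markov process. Before absorption its generator, in the coordinates $(\xi,y)$, is $\partial_\xi+\xi^{-1}\partial_y^2$.

For a Schwartz function $F$ put $g_F(x)=\xi F(\xi)\cos y$ and $g_F(a_\pm)=0$. By It\^o's formula $(\xi+s)\cos Y_s$ is a martingale, so $\SG_sg_F=g_{F(\cdot+s)}$. Hence $g_F\in\Dom(\GN)$ and $\GN g_F=g_{F'}$. Since $\sup_{\xi\ge1}\xi p_t(\xi)\to0$ as $t\downarrow0$, the function $w(t)=g_{p_t}$, with $w(0)=0$, is a null solution. The inequality $ze^{-z^2/2}\le C\,\P[|B(1)|\ge z/2]$ for $z\ge0$ gives
\[
0<w(t,x)\le C\cos y\;\P\big[|B(t)|\ge\xi/2\big],\qquad t>0,\ x\neq a_\pm.
\]

Let $q(r,y)$ be the probability that $y+\sqrt2B'$ has left $(-\pi/2,\pi/2)$ by time $r$, and first did so through the left endpoint. This is a positive solution of $q_r=q_{yy}$, with boundary values $1$ at $-\pi/2$ and $0$ at $\pi/2$. Hopf's lemma gives $q(\log\frac32,y)\ge c\cos y$. Since $a_-$ is absorbing,
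\[
P_t(x,\{a_-\})\ge q(\log\tfrac32,y)\,\P\big[|B(t)|\ge\xi/2\big]\ge\varepsilon\,w(t,x)
\]
for some constant $\varepsilon>0$. Therefore
\[
Q_t(x,\cdot)=P_t(x,\cdot)+\varepsilon\,w(t,x)(\delta_{a_+}-\delta_{a_-})
\]
are probability kernels. For each $f\in\Dom(\GN)$, the function $Q_tf=P_tf+\varepsilon[f(a_+)-f(a_-)]w(t)$ solves \eqref{PDE}. Finally, $Q_t(x,\cdot)\neq P_t(x,\cdot)$ whenever $t>0$ and $x\neq a_\pm$.
\end{proof}

\end{document}
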